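\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\THH}{THH}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sma}{\wedge}
\newcommand{\rX}{\overline{X}}
\newcommand{\rR}{\overline{R}}

\begin{document}

\title{Topological Hochschild Homology of $\ell$ by Duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Angeltveit, Hill and Lawson describing $\THH_*(\ell)$ as an $\ell_*$-module at every prime. The calculation takes place in the topological Hochschild cohomology ring, whose reduced part we show to be, after $p$-completion, a shift of the Anderson dual of the reduced homology.
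\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
Let $\ell$ be the Adams summand of $p$-local connective complex $K$-theory, so that $\ell_*=\Z_{(p)}[v_1]$. Trace methods approach the algebraic $K$-theory of $\ell$ through the spectrum $\THH(\ell)$. Its mod $p$ homotopy was found by McClure and Staffeldt for odd $p$ \cite{McSt}, and by Angeltveit and Rognes for $p=2$ \cite{AnRo}. Angeltveit, Hill and Lawson then determined the integral homotopy as an $\ell_*$-module \cite[Theorems 2.6--2.8]{AHL}. The answer has an intricate torsion summand, presented in terms of strings of base $p$ digits.

Their proof compares four Bockstein spectral sequences. It starts from the mod $p$ homotopy, which in turn rests on the $K(1)$-local equivalence $\ell\to\THH(\ell)$. It constructs cap product operators from Hochschild cohomology relative to $BP$ or $MU$, and uses them to spread differentials and hidden extensions out from certain special degrees. Lee has given a second route at odd primes \cite{Lee}. He computes $\THH_*(ku)$ by descent from $\THH(ku/MU)$, running Bockstein spectral sequences on a cobar complex, and $\THH_*(\ell)$ can be extracted from the result. The recent computations in \cite{Cha} and \cite{AKC} take the theorem as an input.

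The purpose of this paper is to show that the calculation is much easier in the cohomology ring $\THH^*(\ell)$. There are three steps.
\begin{enumerate}
\item In the $v_1$-Bockstein spectral sequence for this ring, each differential is determined by its value on one class, and there is only one possible target. The logarithm of the formal group shows that this target is hit.
\item The reduced cohomology therefore vanishes in degrees at most $2p$. This forces it to be Anderson dual to the reduced homology, which gives the torsion free part of $\THH_*(\ell)$ and the size of the torsion.
\item The ring contains classes $e_j$ with $v_1^{p+\dots+p^{j+1}}e_j=0$ and
\[
pe_j=(\text{unit})\,e_{j-1}^p+v_1^{p^{j+2}}e_{j+1}.
\]
Strings of digits index monomials in the $e_j$, and these two equations give all the relations in the torsion.
\end{enumerate}
The argument is the same at all primes, apart from one correction term in a Bockstein formula. The only computation of topological Hochschild homology that we quote, other than the rational one, is $\THH_*(\ell;H\F_p)$. We use neither the mod $p$ homotopy of $\THH(\ell)$, nor its $K(1)$-localization, nor any Hochschild theory relative to $BP$ or $MU$. The separate computation of $\THH_*(ko)$ in \cite[\S7]{AHL} is not treated here.

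Several ingredients are borrowed. The idea of moving between torsion classes by cap products is from \cite{AHL}. Our Section~\ref{sec:pBock} reproves what we need from \cite[\S3.2, \S5]{AHL}, and finds the higher Bocksteins in the same way. The formula for $\sigma t_n$ in Lemma~\ref{lem:log} is known for $BP$ \cite{Ro}, and formal group calculations are also central to \cite{Lee}. The universal coefficient sequence in Section~\ref{sec:dual} comes from the Gorenstein duality of $\ell$; see \cite{GS,DG} for such sequences in general.

\subsection{Organization}
Section~\ref{sec:prelim} lists the facts we quote and states the theorem. Section~\ref{sec:pBock} computes the cohomology with integer coefficients, and Section~\ref{sec:vBock} runs the $v_1$-Bockstein spectral sequence. In Section~\ref{sec:dual} we prove the duality and read off the torsion free part and the relations among the $e_j$. Section~\ref{sec:torsion} identifies the torsion.

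\section{Preliminaries and Statement of the Theorem}\label{sec:prelim}

\subsection{Notation and Quoted Results}
We write $v=v_1$ and $q=|v|=2p-2$. The symbol $\doteq$ means equality up to a $p$-adic unit, and $\nu$ is the $p$-adic valuation. Torsion means $p$-power torsion, and $A[p^j]$ is the subgroup of $A$ killed by $p^j$. Put $h_{-1}=0$ and $h_j=p+p^2+\dots+p^{j+1}$, so that
\begin{equation}\label{eq:h}
qh_j=2p^{j+2}-2p,\qquad h_j<p^{j+2},\qquad h_{j+1}=h_j+p^{j+2}.
\end{equation}
For $s\geq0$, let $\kappa(s)$ be the integer $j\geq 0$ with $h_{j-1}\leq s<h_j$.

Let $X=\THH(\ell)$. This is an augmented commutative $\ell$-algebra of finite type, so $X\simeq\ell\vee\rX$ as an $\ell$-module. The pinch map of the circle induces a map of commutative $\ell$-algebras $\psi\colon X\to X\sma_\ell X$, which makes $X$ a Hopf algebra in the homotopy category of $\ell$-modules \cite[Theorem 3.9]{AnRo}. For an $\ell$-module $M$ we have
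\[
\THH_n(\ell;M)=\pi_n(M\sma_\ell X),\qquad \THH^n(\ell;M)=[X,\Sigma^nM]_\ell .
\]
If $M$ is a commutative $\ell$-algebra, then $\psi$ makes $\THH^*(\ell;M)$ an associative $M_*$-algebra, and $\THH_*(\ell;M)$ is a left module over it by the cap product $f\cdot u=(1\sma f)\psi(u)$. These structures are natural in $M$. Multiplication by $v$ \emph{lowers} cohomological degree by $q$. The circle action gives an operator $\sigma\colon M_n\ell\to\THH_{n+1}(\ell;M)$, also natural in $M$.

\begin{theorem}[{\cite[Proposition 4.2]{McSt}, \cite[Theorem 5.12]{AnRo}}]\label{thm:input}
As an algebra,
\[
\THH_*(\ell;H\F_p)=E(\lambda_1,\lambda_2)\otimes\F_p[\mu],\qquad |\lambda_i|=2p^i-1,\quad|\mu|=2p^2.
\]
Here $\lambda_i=\sigma\bar\xi_i$ and $\mu=\sigma\bar\tau_2$ for $p$ odd, while $\lambda_i=\sigma\bar\xi_i^2$ and $\mu=\sigma\bar\xi_3$ for $p=2$. In particular the first Bockstein satisfies $\beta_1\mu\doteq\lambda_2$.
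\end{theorem}

The sources describe $H_*(X;\F_p)$, which is free over $H_*(\ell;\F_p)$. The form above follows by base change to $\F_p$.

\begin{prop}[{\cite[Proposition 6.8]{May}}]\label{prop:may}
In the mod $p$ Bockstein spectral sequence of a commutative $H\Z$-algebra, let $a$ be a class of even degree on which $\beta_r$ is defined. Then $\beta_{r+1}(a^p)$ is defined and equals $a^{p-1}\beta_r(a)$, except that for $p=2$ and $r=1$ one must add the Dyer--Lashof term $Q^{|a|}(\beta_1a)$.
\end{prop}

\subsection{The Main Theorem}
Let $F\subset\Q[v]$ be the $\ell_*$-submodule generated by the elements $v^{h_{j-1}}/p^j$ for $j\geq0$, that is, by
\[
1,\quad \frac{v^p}{p},\quad\frac{v^{p^2+p}}{p^2},\quad\frac{v^{p^3+p^2+p}}{p^3},\quad\dots.
\]

For $n\geq0$, let $T_n$ be the $\ell_*$-module with one generator $g_w$ for each string $w=a_1\dots a_r$ in the digits $0,\dots,p-1$ of length $|w|=r\leq n$. The degree of $g_w$ is $2p^2\sum_i a_ip^{n-i}$. The relations are
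\begin{equation}\label{eq:rel1}
v^pg_w=0\quad\text{if }|w|=n,
\end{equation}
and
\begin{equation}\label{eq:rel2}
pg_w=\begin{cases}
g_{w\cdot0}+v^{p^{n-|w|+2}}g_{w'}&\text{if }w=w'\cdot(p-1),\\
g_{w\cdot0}&\text{otherwise.}
\end{cases}
\end{equation}
The dot denotes concatenation, and $g_{w\cdot 0}$ is read as zero when $|w|=n$. In \cite{AHL} longer strings are allowed and their generators are set to zero, so that \eqref{eq:rel1} appears there as the case of \eqref{eq:rel2} for the string $w\cdot(p-1)$.

\begin{theorem}[Angeltveit--Hill--Lawson]\label{thm:main}
For every prime $p$ there is an isomorphism of $\ell_*$-modules
\[
\THH_*(\ell)\cong\ell_*\oplus\Sigma^{2p-1}F\oplus\bigoplus_{n\geq0}\bigoplus_{k=1}^{p-1}\Sigma^{2kp^{n+2}+2(p-1)}T_n .
\]
The second summand is $F\cdot\lambda_1$ for an integral lift of $\lambda_1$. The third is the torsion, and it lies in even degrees.
\end{theorem}

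Each $\THH_n(\ell)$ is finitely generated over $\Z_{(p)}$. Tensoring with $\Z_p$ therefore does not change the torsion, and it detects how divisible the classes $v^s\lambda_1$ are by $p$. So it suffices to prove the theorem after $p$-completion. \emph{From now on $\ell$, $X$ and $F$ denote their $p$-completions}, and $\ell_*=\Z_p[v]$.

\section{The $p$-Bockstein spectral sequence}\label{sec:pBock}

The algebra in Theorem~\ref{thm:input} has dimension at most one in each degree, and its three generators are primitive for degree reasons. Its dual $\THH^*(\ell;H\F_p)$ is thus an exterior algebra on the duals of $\lambda_1$ and $\lambda_2$, tensored with a divided power algebra. If $\gamma_m$ is dual to $\mu^m$, then
\begin{equation}\label{eq:gamma}
\gamma_t\gamma_m=\binom{m+t}{t}\gamma_{m+t},\qquad
\gamma_t\cdot\lambda_1\lambda_2\mu^m=\binom mt\lambda_1\lambda_2\mu^{m-t}.
\end{equation}
By Lucas's theorem, $\binom mt$ is nonzero mod $p$ exactly when each base $p$ digit of $t$ is at most the corresponding digit of $m$.

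Put $G_m=\THH^{2p^2m}(\ell;H\Z_p)$ and $G=\bigoplus_{m\geq0}G_m$.

\begin{prop}\label{prop:integral}
\mbox{}
\begin{enumerate}
\item[(a)] $\THH_*(\ell;H\Z_p)$ consists of copies of $\Z_p$ in degrees $0$ and $2p-1$, and cyclic groups of order $p^{\nu(m)+1}$ in degrees $2p^2m-1$ and $2p^2m+q$ for $m\geq1$.
\item[(b)] We have $G_0=\Z_p$, and $G_m$ is cyclic of order $p^{\nu(m)+1}$ for $m\geq1$. If $x$ generates $\THH^{2p-1}(\ell;H\Z_p)$, then
\[
\THH^*(\ell;H\Z_p)=G\oplus xG,
\]
and multiplication by $x$ is injective on $G$. If $c$ generates $G_m$, then $c$ and $xc$ reduce to nonzero multiples of the duals of $\mu^m$ and $\lambda_1\mu^m$.
\end{enumerate}
\end{prop}

\begin{proof}
Proposition~\ref{prop:may} gives $\beta_{j+1}(\mu^{p^j})\doteq\lambda_2\mu^{p^j-1}$, provided that $Q^8\lambda_2=0$ when $p=2$. This class is primitive, since $\lambda_2$ is primitive and $Q^8$ is natural and additive. The only nonzero class in its degree is $\lambda_2\mu$, which is not primitive, so indeed $Q^8\lambda_2=0$.

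The class $\lambda_1$ is a permanent cycle, as there is nothing in degree $2p-2$. By induction and the Leibniz rule, the $(j+1)$st page is $E(\lambda_1,\lambda_2\mu^{p^j-1})\otimes\F_p[\mu^{p^j}]$, and for $\nu(m)=j$ we have
\[
\beta_{j+1}(\mu^m)\doteq\lambda_2\mu^{m-1},\qquad\beta_{j+1}(\lambda_1\mu^m)\doteq\lambda_1\lambda_2\mu^{m-1}.
\]
This proves (a), and the universal coefficient theorem gives the groups in (b). An element of one of these cyclic groups is a generator exactly when its reduction mod $p$ is nonzero. Hence $xc$ is a generator whenever $c$ is, and the two groups are isomorphic.
\end{proof}

We need one fact about products in $G$.

\begin{lemma}\label{lem:product}
Suppose that $p^j$ divides $m\geq0$. If $e$ generates $G_{p^j}$ and $c$ generates $G_m$, then $ec$ has order exactly $p^{j+1}$.
\end{lemma}

\begin{proof}
Suppose first that the digit of $p^j$ in $m$ is not $p-1$. Then $\gamma_{p^j}\gamma_m\neq0$, so $ec$ generates $G_{m+p^j}$, and $\nu(m+p^j)=j$.

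Now suppose that this digit is $p-1$. Then $G_m$ has order $p^{j+1}$, and it is enough to show that $e$ does not annihilate $G_m[p]$. Let $y$ be dual to $\lambda_2$, and let $\delta$ be the connecting map from $H\F_p$ to $H\Z_p$ coefficients. By exactness, $\delta(y\gamma_{i-1})$ generates $G_i[p]$ for every $i\geq1$. The digit of $p^j$ in $m-1$ is $p-2$, so
\[
e\,\delta(y\gamma_{m-1})\doteq\delta(y\gamma_{p^j}\gamma_{m-1})\doteq\delta(y\gamma_{m+p^j-1})\neq0.\qedhere
\]
\end{proof}

\section{The $v_1$-Bockstein spectral sequence}\label{sec:vBock}

Let $R=\THH^*(\ell;\ell)$. Then $R=\ell_*\oplus\rR$, where $\rR^n=[\rX,\Sigma^n\ell]_\ell$. The cofiber sequence $\Sigma^q\ell\to\ell\to H\Z_p$ gives an exact couple, and so a singly graded Bockstein spectral sequence with
\[
E_1=G\oplus xG.
\]
The differential $d_r$ raises degree by $rq+1$. A class survives to $E_r$ exactly when it lifts to $\THH^*(\ell;\ell/v^r)$. The differentials are derivations, because the $v$-adic tower of $\ell$ is its Whitehead tower, which is multiplicative.

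\subsection{The Class $\lambda_1$}

\begin{lemma}\label{lem:log}
The class $\lambda_1$ lifts to a class $\lambda_1\in\pi_{2p-1}\rX$ such that $\pi_*\rX\otimes\Q=\Q_p[v]\lambda_1$ and the image of $\pi_*\rX$ in this module contains $F\lambda_1$.
\end{lemma}

\begin{proof}
Rationally, $\pi_*X$ is the Hochschild homology $\Q_p[v]\otimes E(dv)$, and $\sigma$ is the map $a\otimes b\mapsto a\,db$. Choose a map of homotopy ring spectra $BP\to\ell$ taking $v_1$ to a unit multiple of $v$. The coefficients $l_n$ of the logarithm, the Hazewinkel generators $v_n$, and the classes $t_n\in BP_*BP$ satisfy
\[
pl_n=\sum_{0\leq i<n}l_iv_{n-i}^{p^i},\qquad\eta_R(l_n)=\sum_{0\leq i\leq n}l_it_{n-i}^{p^i},
\]
with $l_0=t_0=1$ \cite[A2.2.1, A2.1.27]{Ra}. We map these equations to $\ell_*\otimes\Q$ and $\ell_*\ell\otimes\Q$.

By induction, the last term of the first sum has strictly smaller valuation than the others, so $l_{j+1}\doteq v^{1+h_{j-1}}/p^{j+1}$. Now apply $\sigma$ to the second equation. It kills the image of the left unit. It also kills the square of the kernel of the multiplication $\ell_*\ell\to\ell_*$, and this kernel contains $t_1,t_2,\dots$. Hence rationally
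\[
\sigma t_{j+1}=d(l_{j+1})\doteq\frac{v^{h_{j-1}}}{p^{j}}\cdot\frac{dv}{p}\doteq\frac{v^{h_{j-1}}}{p^j}\,\sigma t_1 .
\]
Up to sign, $t_1$ maps to $\bar\xi_1$ in $H_*(\ell;\F_p)$, or to $\bar\xi_1^2$ if $p=2$. So we may take $\lambda_1=\pm\sigma t_1$, a class which is defined before completion.
\end{proof}

We rescale $x$ so that $x(\lambda_1)=1$.

\begin{lemma}\label{lem:obstruct}
If $p^jx$ survives to $E_r$ and $s<r$, then $v^s\lambda_1/p^{j+1}$ is not in the image of $\pi_*\rX$.
\end{lemma}

\begin{proof}
A lift $X\to\Sigma^{2p-1}\ell/v^r$ of $p^jx$ sends $v^s\lambda_1$ to $p^jv^s$. This is not divisible by $p^{j+1}$ in the torsion free group $\Z_p[v]/v^r$.
\end{proof}

\begin{lemma}\label{lem:d1}
The differential $d_1$ vanishes on $G$.
\end{lemma}

\begin{proof}
Multiplication by $\lambda_1$ is an $\ell$-module map $\Sigma^{2p-1}X\to X$. It induces an operator $\lambda^*$ on $E_1$ which commutes with $d_1$ up to sign. The map $\lambda^*\colon xG_m\to G_m$ is nonzero mod $p$, hence bijective. On the other hand $\lambda^*G_m=0$, since $E_1$ is zero in degree $2p^2m-2p+1$. For $g\in G_m$ we have $d_1g\in xG_m$ and $\lambda^*d_1g=\pm d_1\lambda^*g=0$.
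\end{proof}

\subsection{The Differentials}

\begin{theorem}\label{thm:ss}
For $j\geq0$ and $h_{j-1}<r\leq h_j$, the page $E_r$ is the subquotient
\[
G/G[p^j]\oplus p^jxG
\]
of $E_1$.
\end{theorem}

\begin{proof}
This holds for $r=1$. Assume it for some $r$ with $h_{j-1}<r\leq h_j$. Only the $G_m$ with $p^j\mid m$ contribute, so $E_r$ lies in degrees congruent to $0$ and $2p-1$ modulo $2p^{j+2}$. A nonzero $d_r$ on an even class therefore requires $r\equiv1$ modulo $p^{j+2}$. By \eqref{eq:h}, a nonzero $d_r$ on an odd class requires $r\equiv h_j$ modulo $p^{j+2}$. Since $r\leq h_j<p^{j+2}$, Lemma~\ref{lem:d1} shows that $d_r$ vanishes on all even classes, and that it vanishes altogether unless $r=h_j$.

Let $r=h_j$. By Lemma~\ref{lem:log}, the element $v^{h_j}\lambda_1/p^{j+1}$ comes from $\pi_*\rX$, so $d_r(p^jx)\neq0$ by Lemma~\ref{lem:obstruct}. This class lies in $G_{p^j}/G_{p^j}[p^j]\cong\Z/p$, so it is represented by a generator $e$ of $G_{p^j}$. The Leibniz rule gives
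\[
d_r(p^jxg)=eg\qquad(g\in G).
\]
By Lemma~\ref{lem:product}, this map has kernel $p^{j+1}xG$ and image $G[p^{j+1}]/G[p^j]$.
\end{proof}

\begin{cor}\label{cor:R}
\mbox{}
\begin{enumerate}
\item[(a)] The ring $R$ is concentrated in even degrees, $\bigcap_sv^sR=0$, and $R/vR=G$.
\item[(b)] Multiplication by $v^s$ induces an isomorphism $G/G[p^{\kappa(s)}]\cong v^sR/v^{s+1}R$.
\item[(c)] $\rR^n=0$ for $n\leq2p$.
\end{enumerate}
\end{cor}

\begin{proof}
The groups $\THH^n(\ell;\ell/v^r)$ are finitely generated over $\Z_p$, hence compact. So there is no $\lim^1$ term, $R^n$ is their inverse limit, and $\bigcap_s v^sR=0$. Compactness also shows that the image $R/vR$ of $R$ in $E_1$ consists of the classes which survive to every page. This is $G$, since $\bigcap_jp^jxG=0$. An odd class of $R$ is thus divisible by every power of $v$, and is zero. This proves (a).

In any Bockstein exact couple, $v^sR/v^{s+1}R$ is the quotient of $R/vR$ by the images of $d_1,\dots,d_s$. So (b) is the description of $E_{s+1}$ in Theorem~\ref{thm:ss}.

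In (b), the groups $v^sG_0$ account for the summand $\ell_*$. For $m\geq1$ and $j=\kappa(s)$, the group $v^sG_m$ contributes only if $p^j\mid m$. Its degree is then
\[
2p^2m-qs>2p^{j+2}-qh_j=2p.
\]
Together with (a), this proves (c).
\end{proof}

\section{Duality}\label{sec:dual}

\begin{theorem}\label{thm:dual}
For every $n$ there is a short exact sequence
\[
0\to\Ext_{\Z_p}(\pi_{n-1}\rX,\Z_p)\to\rR^{\,n+2p-1}\xrightarrow{\ \rho\ }\Hom_{\Z_p}(\pi_n\rX,\Z_p)\to0,
\]
and $\rho(va)(u)=\rho(a)(vu)$.
\end{theorem}

\begin{proof}
Let $L=\ell[v^{-1}]$. For large $r$, the map $v^{-r}\colon\Sigma^{n-rq}\ell\to\Sigma^nL$ is an isomorphism on homotopy in degrees $\geq-1$. Since $\rX$ is connective, Corollary~\ref{cor:R}(c) gives $[\rX,\Sigma^nL]_\ell=\rR^{\,n-rq}=0$ for every $n$. Writing $L/\ell$ for the cofiber of $\ell\to L$, we obtain
\[
\rR^{\,n+2p-1}\cong[\rX,\Sigma^{n+q}L/\ell]_\ell .
\]
Now $\pi_*(\Sigma^qL/\ell)$ is the coinduced module $\Hom_{\Z_p}(\ell_*,\Z_p)$. The $E_2$-term of the universal coefficient spectral sequence \cite[IV.4.1]{EKMM} for the right side is therefore
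\[
\Ext^*_{\ell_*}\big(\pi_*\rX,\Hom_{\Z_p}(\ell_*,\Z_p)\big)=\Ext^*_{\Z_p}(\pi_*\rX,\Z_p).
\]
It converges because $\ell_*$ has finite global dimension, and it is concentrated on the lines $0$ and $1$. The map $\rho$ is the edge map, which is $\ell_*$-linear.
\end{proof}

The $\Ext$ term is finite and the $\Hom$ term is torsion free, so the kernel of $\rho$ is exactly the torsion of $\rR$.

\subsection{The Torsion Free Part}

\begin{prop}\label{prop:free}
The even part of $\pi_*\rX$ is torsion, and the odd part is $F\lambda_1$.
\end{prop}

\begin{proof}
Since $\rR$ vanishes in odd degrees, Theorem~\ref{thm:dual} shows that for even $n$ the group $\pi_n\rX$ is torsion and $\pi_{n-1}\rX$ is torsion free. By Lemma~\ref{lem:log}, the odd part lies between $F\lambda_1$ and $\Q_p[v]\lambda_1$. In degree $qs$, the module $F$ is generated by $v^s/p^j$ with $j=\kappa(s)$. Since $p^jx$ survives to $E_{h_j}$ and $s<h_j$, Lemma~\ref{lem:obstruct} excludes $v^s\lambda_1/p^{j+1}$.
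\end{proof}

\subsection{Relations in the Cohomology Ring}

\begin{lemma}\label{lem:decomposable}
The product of two elements of $\rR$ is torsion.
\end{lemma}

\begin{proof}
Multiplication by $v$ is injective on $\pi_*\rX\otimes\Q$, so it is surjective on the dual $\rR\otimes\Q$. By Corollary~\ref{cor:R}(c), each $a\in\rR$ is killed by some $v^N$. Given $b\in\rR$, write $b=v^Nb'$ rationally. Then $ab=(v^Na)b'=0$ rationally.
\end{proof}

\begin{prop}\label{prop:relations}
For $j\geq0$ there are classes $e_j\in R^{2p^{j+2}}$, reducing to generators of $G_{p^j}$, and units $\theta_j\in\Z_p^\times$ such that, with $e_{-1}=0$,
\[
v^{h_j}e_j=0\qquad\text{and}\qquad pe_j=\theta_je_{j-1}^p+v^{p^{j+2}}e_{j+1}.
\]
\end{prop}

\begin{proof}
The class $u_j=v^{h_j-1}\lambda_1/p^j$ generates $\pi_{2p^{j+2}-2p+1}\rX$. So $\rho_j(a)=\rho(a)(u_j)$ defines a surjection $\rho_j\colon R^{2p^{j+2}}\to\Z_p$ whose kernel is the torsion. For $i\geq j$ we have $v^{h_i-h_j}u_j=p^{i-j}u_i$, and hence
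\begin{equation}\label{eq:rho}
\rho_j(v^{h_i-h_j}b)=p^{i-j}\rho_i(b).
\end{equation}
Since $vu_j$ is divisible by $p$, the map $\rho_j$ induces a surjection from the cyclic group $G_{p^j}$ to $\F_p$. Thus $\rho_j(a)$ is a unit exactly when $a$ reduces to a generator of $G_{p^j}$.

Choose $e_j$ with $\rho_j(e_j)=1$. The class $v^{h_j}e_j$ lies in $\rR^{2p}=0$. For $j\geq1$, the class $e_{j-1}^{p-1}$ reduces to a generator of $G_{(p-1)p^{j-1}}$ by \eqref{eq:gamma}. By Lemma~\ref{lem:product}, $e_{j-1}^p$ then has order $p^j$ in $G_{p^j}$, as does $pe_j$. Also $pe_0$ is zero in $G_1$. So for each $j\geq 0$ there is a unit $\theta_j$ for which
\[
a=pe_j-\theta_je_{j-1}^p-v^{p^{j+2}}e_{j+1}
\]
is divisible by $v$. By Lemma~\ref{lem:decomposable} and \eqref{eq:rho}, we have $\rho_j(a)=p-0-p=0$.

Suppose that $a\neq0$. Write $a=v^sb$ with $s\geq1$ maximal, and put $i=\kappa(s)$. By Corollary~\ref{cor:R}(b), the class $b$ has nonzero image in some $G_m/G_m[p^i]$, so $p^i\mid m$. Comparing degrees gives $2p^2(m-p^j)=qs<2p^{i+2}$, that is,
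\[
0<m-p^j<p^i.
\]
As $p^i\mid m$, this forces $i>j$ and $m=p^i$, whence $s=h_i-h_j$. Then $b$ reduces to a generator of $G_{p^i}$, and \eqref{eq:rho} gives $\rho_j(a)\doteq p^{i-j}\neq0$. This contradiction shows that $a=0$.
\end{proof}

\begin{remark}
The proof shows that every lift to $R$ of a generator of $G_{p^j}$ has infinite order, as was suggested at the end of \cite[\S5]{AHL}.
\end{remark}

\section{The torsion in $\THH_*(\ell)$}\label{sec:torsion}

Let $T$ be the even part of $\pi_*\rX$. By Proposition~\ref{prop:free} it is the torsion subgroup of $\pi_*X$, so the cap product makes it an $R$-module. Put
\[
T'=\bigoplus_{n\geq0}\bigoplus_{k=1}^{p-1}\Sigma^{2kp^{n+2}+q}T_n.
\]
We construct a surjection $T'\to T$ and then compare orders.

To the generator $g_w$ of the summand $(n,k)$, with $w=a_1\dots a_r$, we attach the integers
\begin{equation}\label{eq:jm}
j=n-r,\qquad m=kp^n+a_1p^{n-1}+\dots+a_rp^{j}.
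\end{equation}
This generator has degree $2p^2m+q$ in $T'$. The string $k\cdot w$ is the base $p$ expansion of $m/p^j$. So \eqref{eq:jm} is a bijection from the generators of $T'$ to the pairs $(j,m)$ with $j\geq0$, $m\geq1$ and $p^j\mid m$.

\subsection{The Generators}

\begin{prop}\label{prop:onto}
There is a surjection of $\ell_*$-modules $\phi\colon T'\to T$.
\end{prop}

\begin{proof}
Since $v$ is injective on the odd part of $\pi_*\rX$, the quotient $T/vT$ is the whole even part of $\pi_*(H\Z_p\sma_\ell\rX)$. By Proposition~\ref{prop:integral}(a), reduction then identifies $T/(p,v)T$ with the span of the classes
\[
b_m=\lambda_1\lambda_2\mu^{m-1}\in\THH_{2p^2m+q}(\ell;H\F_p),\qquad m\geq1.
\]
In particular $T$ is zero in degrees at most $q$.

Fix $(n,k)$, and choose $z\in T$ reducing to $b_{(k+1)p^n}$. Define classes $z_w$ for $|w|\leq n$ by $z_\varnothing=z$ and, when $j=n-|w|\geq1$, by
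\[
z_{w\cdot0}=\theta_je_{j-1}^{p-1}z_w,\qquad z_{w\cdot a}=e_{j-1}^{p-1-a}z_w\quad(1\leq a\leq p-1).
\]
Set $\phi(g_w)=e_jz_w$, where $j=n-|w|$.

Relation \eqref{eq:rel1} is preserved because $v^pe_0=0$. For \eqref{eq:rel2}, Proposition~\ref{prop:relations} gives
\[
p\,\phi(g_w)=\theta_je_{j-1}^pz_w+v^{p^{j+2}}e_{j+1}z_w .
\]
The first term on the right is $\phi(g_{w\cdot0})$. If $w=w'\cdot(p-1)$, then $z_w=z_{w'}$ and the second term is $v^{p^{j+2}}\phi(g_{w'})$. If $w$ ends in another digit, then $z_w$ is a multiple of $e_j$, and the second term vanishes because $h_j<p^{j+2}$. If $w$ is empty, it vanishes because $e_{n+1}z$ has degree at most $q$. So $\phi$ is well defined.

Given $m\geq1$, take the generator $g_w$ attached to $(j,m)$ with $j=\nu(m)$. Then $w$ is empty or ends in a nonzero digit. Hence $\phi(g_w)$ is obtained from $z$, up to a unit, by applying a monomial in the $e_i$ with all exponents less than $p$. This monomial reduces to a unit multiple of $\gamma_t$, where $t=(k+1)p^n-m\leq p^n$. The digits of $(k+1)p^n-1$ are $k,p-1,\dots,p-1$, so by \eqref{eq:gamma} the class $\phi(g_w)$ reduces to a unit multiple of $b_m$. By Nakayama's lemma, $\phi$ is onto.
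\end{proof}

\subsection{The Count}
Let $N(d)$ be the number of triples $(j,m,s)$ with
\[
j\geq0,\quad m\geq1,\quad p^j\mid m,\quad0\leq s<h_j,\quad d=2p^2m+q(s+1).
\]

\begin{lemma}\label{lem:upper}
In degree $d$, the module $T'$ has order at most $p^{N(d)}$.
\end{lemma}

\begin{proof}
We first show that $v^{h_j}g_w=0$ in $T_n$, where $j=n-|w|$. For $j=0$ this is \eqref{eq:rel1}. For $j\geq1$, relation \eqref{eq:rel2} gives
\[
v^{p^{j+1}}g_w=pg_{w\cdot(p-1)}-g_{w\cdot(p-1)\cdot0},
\]
and by induction $v^{h_{j-1}}$ kills the right side.

So $T'$ is spanned in degree $d$ by the $N(d)$ elements $v^sg_w$ with $s<h_j$. Order them lexicographically by $(s,|w|)$, breaking ties arbitrarily. By \eqref{eq:rel2}, $p$ times each of them lies in the span of the later ones.
\end{proof}

\begin{lemma}\label{lem:lower}
In degree $d$, the module $T$ has order at least $p^{N(d)}$.
\end{lemma}

\begin{proof}
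By Theorem~\ref{thm:dual}, this order equals the order of the torsion subgroup of $\rR^{\,d+2p}$. For $m\geq1$, let $c_m\in\rR$ lift a generator of $G_m$. To each triple $(j,m,s)$ counted by $N(d)$, assign the element
\[
v^te_jc_m,\qquad t=h_j-1-s.
\]
It has degree $d+2p$ by \eqref{eq:h}, and it is torsion by Lemma~\ref{lem:decomposable}.

Since $t<h_j$, we have $\kappa(t)\leq j$. By Lemma~\ref{lem:product} and Corollary~\ref{cor:R}(b), the image of our element in $v^tR/v^{t+1}R$ has order $p^{j+1-\kappa(t)}>1$. For fixed $d$ and $t$, a triple is determined by $j$, so different triples give different orders. If there are $N_t$ such triples, one of these orders is therefore at least $p^{N_t}$. Filtering the torsion subgroup by its intersections with the $v^tR$, we see that its order is at least $\prod_tp^{N_t}=p^{N(d)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $\ell_*$ is even, $\pi_*X$ is the direct sum of $\ell_*$ and the odd and even parts of $\pi_*\rX$. The odd part is $F\lambda_1$ by Proposition~\ref{prop:free}. The even part is $T$, and the surjection $\phi\colon T'\to T$ is an isomorphism by Lemmas~\ref{lem:upper} and~\ref{lem:lower}.
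\end{proof}

The gaps recorded in \cite[Theorem 2.8]{AHL} follow. With the notation \eqref{eq:jm}, the class $v^{h_j-1}g_w$ has degree $2p^2(m+p^j)-2p$, so the summand $(n,k)$ lies between degrees $2kp^{n+2}+2p-2$ and $2(k+1)p^{n+2}-2p$. Hence, for $n\geq0$ and $2\leq k\leq p$, the reduced spectrum $\rX$ has no even homotopy from degree $2kp^{n+2}-2p+1$ through degree $2kp^{n+2}+2p-3$.

\end{document}
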